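# Superfluid transition temperature of multicomponent ⁶Li beyond the Gor'kov approximation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the critical temperature of a dilute attractive Fermi gas one order beyond the result of Gor'kov and Melik-Barkhudarov, for any number of equally populated hyperfine states and arbitrary ratios of the scattering lengths. All coefficients are obtained in closed form. For two states the correction is a factor $\exp(0.0972\,k_F|a|)$. For three states with a common scattering length, as in electron-spin-polarized ⁶Li, it is $\exp(0.4398\,k_F|a|)$. For equal scattering lengths we also find the logarithmic term of the following order.

---

Ultracold Fermi gases are unusual among superfluids because their interactions are fixed by a few measurable scattering lengths. Their critical temperature can therefore be expanded systematically, without adjustable parameters. The prospect of observing the transition in ⁶Li was raised by Stoof, Houbiers, Sackett and Hulet [1]. For two equally populated hyperfine states with scattering length $a<0$, their gap equation gives

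$$k_BT_0=\frac{8e^{\gamma-2}}{\pi}\,\epsilon_F\,e^{1/\lambda},\qquad \lambda=\frac{2k_Fa}{\pi},\tag{1}$$

where $\gamma$ is Euler's constant.

Polarization of the medium changes the prefactor. Gor'kov and Melik-Barkhudarov (GMB) found a reduction by $(4e)^{1/3}$ [2]. For $N$ states the factor becomes $(4e)^{N/3-1}$ [3], and three states with unequal interactions were treated at the same order in Ref. [4]. Extensions to stronger coupling have been made by summing selected diagrams [5].

The complete next order has been studied for the zero-temperature gap of the two-component gas. Beane, Capatti and Farrell evaluated the diagrams by Monte Carlo integration and reported a further suppression [6]. Beane, Farrell and Shotwell recently corrected that calculation and found an enhancement [7]. We claim no priority for the existence or sign of this correction. What is new here, to our knowledge, is its closed form and the entire result beyond GMB order for more than two states. The latter applies to ⁶Li in a high magnetic field, where three states can be trapped and all scattering lengths approach the triplet value [1].

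Consider $N$ states of mass $m$, each with density $n=k_F^3/6\pi^2$, and let $\lambda_{ij}=2k_Fa_{ij}/\pi$. Pairing takes place between states 1 and 2, with $\lambda\equiv\lambda_{12}<0$. The other states $c,d$ enter through

$$\begin{aligned}
X&=\sum_c\lambda_{1c}\lambda_{2c}, & Y&=\sum_c(\lambda_{1c}^2+\lambda_{2c}^2),\\
W&=\sum_c\lambda_{1c}\lambda_{2c}(\lambda_{1c}+\lambda_{2c}), & V&=\sum_{c\ne d}\lambda_{1c}\lambda_{cd}\lambda_{d2}.
\end{aligned}$$

We show that, as the couplings tend to zero at fixed ratios, $T_c$ is given by Eq. (1) with $\lambda$ replaced by

$$\lambda_{\rm eff}=\lambda+F_1(\lambda^2-X)+A_0\lambda^3+A_1\lambda Y+A_2\lambda X+A_3W+F_2V+O(\lambda^4\ln|\lambda|).\tag{2}$$

Here $F_1=(1+2\ln2)/3$ is the GMB constant, and

$$\begin{aligned}
A_0&=\tfrac78\zeta(3)-\tfrac{5}{36}\pi^2+\tfrac{152}{45}\ln2-\tfrac{59}{180}-\mathcal K &&=0.78535,\\
A_1&=\tfrac7{16}\zeta(3)+\tfrac{5}{144}\pi^2-\tfrac{44}{45}\ln2+\tfrac1{360} &&=0.19363,\\
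A_2&=\tfrac{13}{72}\pi^2-\tfrac{22}{9}\ln2+\tfrac49 &&=0.53210,\\
A_3&=\tfrac1{12}\pi^2-\tfrac73\ln2-\tfrac16+\tfrac12\mathcal K &&=-0.50695,\\
F_2&=\tfrac7{16}\zeta(3)+\tfrac18 &&=0.65090,
\end{aligned}\tag{3}$$

with

$$\mathcal K=\frac{\pi^3}{48}+\int_0^1\frac{{\rm Li}_2(x^2)}{1+x^2}\,dx=0.909191.\tag{4}$$

If several pairs of states attract, the transition occurs at the highest of the resulting temperatures. The derivation is a systematic expansion in many-body perturbation theory, at the same level of rigor as Refs. [2,3,6].

We use units $\hbar=k_B=2m=k_F=1$, so that the density of states per component is $\nu=1/4\pi^2$. The Hamiltonian is

$$H=\int d\vec x\,\Big\{\sum_i\psi_i^\dagger(-\nabla^2-\mu_i)\psi_i+\sum_{i<j}g_{ij}\,\psi_i^\dagger\psi_j^\dagger\psi_j\psi_i\Big\}.$$

As usual, we subtract the vacuum term $\int d\vec k/[(2\pi)^32k^2]$ from every particle-particle loop, after which $g_{ij}=\lambda_{ij}/\nu$. Hartree terms and the self-energy at the Fermi surface are absorbed in $\mu_i$. The free propagator is then $G(k)=(i\omega-\xi_k)^{-1}$ with $\xi_k=k^2-1$, and Luttinger's theorem fixes $k_F$ by the density. We write $\int_k=\int d\omega\,d\vec k/(2\pi)^4$, with the frequency integrated first. Powers of $T_c/\epsilon_F$, including those from critical fluctuations, are exponentially small and are dropped.

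The transition occurs when the equation $\phi=-I\,\mathcal G_1\mathcal G_2\,\phi$ has an s-wave solution. Here $I$ is the vertex irreducible in the pairing channel and $\mathcal G_i$ are the full propagators. Following the standard Fermi-liquid treatment of pairing (see, e.g., Refs. [8,9]), we isolate the Cooper logarithm:

$$T\sum_\omega\int\!\frac{d\vec k}{(2\pi)^3}\,\mathcal G_1(k)\mathcal G_2(-k)\phi(k)=\nu^*\mathcal L\,\phi_F+R[\phi],\qquad \mathcal L=\ln\frac{8e^{\gamma-2}}{\pi T}.\tag{5}$$

The subscript $F$ denotes the average over the Fermi surface at zero frequency, and the functional $R$ is independent of $T$. With this choice of $\mathcal L$, free propagators give $R[1]=0$.

Define $\Gamma=I-IR\Gamma$. The equation for $\phi$ becomes $\phi(k)=-\nu^*\mathcal L\,\Gamma(k,F)\phi_F$, so that

$$\mathcal L=-1/\lambda_{\rm eff},\qquad \lambda_{\rm eff}=\nu^*\Gamma(F,F).$$

Now expand $I=g_{12}+I_2+I_3+\dots$. The pure ladders vanish because $R[1]=0$, and self-energy corrections to $R$ first affect $\Gamma$ at fourth order. Through third order, therefore,

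$$\Gamma(F,F)=g_{12}+I_2(F,F)+I_3(F,F)-2g_{12}R[I_2(\cdot,F)].\tag{6}$$

The coefficient $\nu^*$ follows from the known second-order residue and effective mass [10], which are additive over collision partners:

$$Z_i=1-\ln2\sum_{j\ne i}\lambda_{ij}^2,\qquad \frac{m_i^*}{m}=1+\tfrac{2}{15}(7\ln2-1)\sum_{j\ne i}\lambda_{ij}^2 .$$

They give

$$\frac{\nu^*}{\nu}=\frac{2Z_1Z_2}{m/m_1^*+m/m_2^*}=1+\sigma\big(\lambda^2+\tfrac12Y\big),\qquad \sigma=-\tfrac2{15}(1+8\ln2).\tag{7}$$

To list the diagrams we introduce the two bubbles and an averaged propagator,

$$\nu f(q)=-\int_kG(k)G(k+q),\qquad \nu b(P)=\int_kG(k)G(P-k),\qquad \bar G(q)=\langle G(q+k)\rangle,$$

where the brackets average $k$ over the Fermi surface at zero frequency. A diagram with $n$ vertices and $l$ closed loops carries the sign $(-1)^{n-1+l}$. At second order,

$$\nu I_2(k,k')=\lambda^2f(k+k')-Xf(k-k').$$

At third order, each irreducible diagram is either a product of two bubbles or one bubble joined to two single propagators. In the latter case one propagator contains only $k$ and the other only $k'$, so the s-wave average factorizes. All that is needed is

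$$F_n=\langle f(k-k')^n\rangle,\quad J_A=\frac1\nu R[\langle f(\cdot-k')\rangle],\quad J_B=\frac1\nu\int_Pb\,\bar G^2,\quad J_C=\frac1\nu\int_qf\,\bar G^2 .$$

Each of the three vertices is visited by two lines belonging to different states. We classify the contributions to $\nu I_3(F,F)$ by the numbers of vertices on the open lines 1 and 2. Since tadpoles are excluded, the following list is complete.

- **(3,3).** Let line 1 visit the vertices in the order $xyz$. For line 2, the orders $xyz$, $xzy$ and $yxz$ are reducible. The order $zyx$ gives $\lambda^3F_2$, while $yzx$ and $zxy$ each give $\lambda^3J_B$.
- **(3,1) and (1,3).** The short line meets the middle vertex of the long one, since otherwise an external leg is merely dressed. A bubble joins the outer vertices. The sum is $\lambda(2\lambda^2+Y)J_C$.
- **(2,2).** The lines share one vertex, and a bubble of a state $c$ joins the other two. The diagram is reducible if both lines begin, or both end, at the shared vertex. The two remaining diagrams give $2\lambda XJ_C$.
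- **(2,1) and (1,2).** A loop of a state $c$ visits all three vertices. Its two orientations give $W(J_C-J_B)$.
- **(1,1).** A chain of two bubbles of different states connects the lines and gives $(\lambda^3+\lambda Y+V)F_2$.

The last term of Eq. (6) contributes $-2\lambda(\lambda^2-X)J_A$. Including Eq. (7), we obtain Eq. (2) with

$$\begin{aligned}
A_0&=2(F_2+J_B+J_C-J_A)+\sigma, & A_1&=F_2+J_C+\tfrac12\sigma,\\
A_2&=2(J_A+J_C), & A_3&=J_C-J_B .
\end{aligned}\tag{8}$$

We now evaluate the integrals. Let $\rho(s)=1-s^2$ for $|s|<1$ and zero otherwise, and put

$$L(z)=\ln\frac{z+1}{z-1},\qquad h(z)=\int\frac{\rho(s)\,ds}{z+s}=(1-z^2)L(z)+2z,\qquad \ell(x)=\ln\Big|\frac{1+x}{1-x}\Big| .$$

For $|x|<1$ we have $L(x+i0)=\ell(x)-i\pi$. Integration by parts and the substitution $x=\tanh\tau$ give, on the interval $(0,1)$,

$$\begin{gathered}
\int\ell=2\ln2,\quad \int x\ell=1,\quad \int x^2\ell=\frac{1+2\ln2}{3},\quad \int\frac{\ell^2}{x}=\frac72\zeta(3),\\
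\int\ell^2=\frac{\pi^2}3,\quad \int x\ell^2=4\ln2,\quad \int x^2\ell^2=\frac{\pi^2}9+\frac43,\quad \int x^3\ell^2=\frac{1+8\ln2}{3}.
\end{gathered}$$

Similarly, $\int_1^\infty\ell^2=2\pi^2/3$.

In terms of $z=u+iv=(q^2-i\omega)/2q$,

$$f=\frac{{\rm Re}\,h(z)}{4u},\qquad \bar G=-\frac{L(z)}{8u},\qquad \frac1\nu\int_q=\frac{32}{\pi}\int_0^\infty u^3du\int_{-\infty}^\infty dv .$$

The Fermi-surface average is $\int_0^12u\,du$ at $v=0$. It immediately gives the values of $F_1$ and $F_2$ stated above.

The first two-loop integral is

$$J_C=\frac1{16\pi}\int_{u>0}du\,dv\,[h(z)+h(\bar z)]L(z)^2 .$$

In the term with $h(z)$ we close the $v$ contour around the cut and then integrate over $u$. The integral of this term is

$$2\int_0^1x\,{\rm Im}[hL^2](x+i0)\,dx=2\pi\Big(\frac{\pi^2}4-\frac{20}3\ln2-\frac13\Big).$$

For the other term we use the primitive $\mathcal H(z)=\int\rho(s)\ln(z+s)\,ds$. By Green's theorem, the quadrant $u,v>0$ contributes $(2i)^{-1}\oint\mathcal H(\bar z)L^2dz$. On the imaginary axis $\mathcal H(\bar z)=\mathcal H(z)-4\pi i/3$, so that part of the contour can be rotated onto the real axis. There

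$$\mathcal H(x+i0)-\mathcal H(x-i0)=2\pi i\big[\tfrac23-w(x)\big],\qquad w(x)=\int_0^x\rho(s)\,ds .$$

Adding the conjugate quadrant, we obtain

$$2\pi\int_0^\infty w(x)\,{\rm Re}\,L(x+i0)^2\,dx=2\pi\Big(\frac{\pi^2}{36}+\frac{28}9\ln2-\frac19\Big).$$

Hence

$$J_C=\tfrac5{144}\pi^2-\tfrac49\ln2-\tfrac1{18}=-0.020926 .\tag{9}$$

Next we consider $J_A$. The frequency sum in Eq. (5) may be replaced by an integral with the restriction $|\xi|>\xi_0=\pi T/2e^\gamma$. Both prescriptions give the same result for constant $\phi$, and they have the same limit on $\phi-\phi_F$. Thus $\mathcal L=\ln(4/\xi_0)-2$.

Let $t$ be the cosine between $\vec q$ and $\vec k'$, so that $|\xi|=4u\beta$ with $\beta=|u+t|$. The $v$ integral then gives

$$J_A+F_1\mathcal L=\frac14\int_0^\infty\! du\int_{-1}^1\! dt\,\frac{\partial_uE(u,\beta)}{\beta},\qquad E(u,\beta)=\int\rho(s)\ln(|u+s|+\beta)\,ds,$$

where the derivative is taken at fixed $\beta$ and $\beta>\xi_0/4u$. Since $\partial_uE(u,0)={\rm Re}\,h(u)$, changing to a constant cutoff $\beta>\varepsilon$ leaves the extra term $\frac12\int_0^1{\rm Re}\,h(u)\ln(4u\varepsilon/\xi_0)\,du$. The $u$ integral at fixed $\beta$ is now a total derivative, and

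$$J_A=2F_1+\frac12\int_0^1{\rm Re}\,h(u)\ln u\,du+\lim_{\varepsilon\to0}\Big[F_1\ln\varepsilon+\frac14\int_\varepsilon^\infty\Phi(\beta)\frac{d\beta}\beta\Big],\tag{10}$$

$$\Phi(\beta)=\begin{cases}E(1+\beta,\beta)+E(1-\beta,\beta)-2E(0,\beta),&\beta<1,\\ E(1+\beta,\beta)-E(\beta-1,\beta),&\beta>1.\end{cases}$$

The functions that occur are elementary. With $\eta(\beta)=\mathcal H(2\beta+1)-\mathcal H(1)$, we have

$$\begin{aligned}
E(1+\beta,\beta)-\mathcal H(1)&=\eta(\beta)=\tfrac43\big[\ln(1+\beta)-(3\beta^2+2\beta^3)\ln(1+1/\beta)\big]+\tfrac83(\beta+\beta^2),\\
E(\beta-1,\beta)-\mathcal H(1)&=\eta(\beta-1)\qquad(\beta>2),\\
E(|1-\beta|,\beta)-\mathcal H(1)&=e(\beta)=\tfrac43(3\beta^2-2\beta^3)\ln2-2\beta^2+\tfrac53\beta^3\qquad(\beta<2),\\
E(0,\beta)-E(0,0)&=e_0(\beta)=\tfrac43\ln(1+\beta)+2\big(\beta-\tfrac13\beta^3\big)\ln(1+1/\beta)-\tfrac13\beta+\tfrac23\beta^2 .
\end{aligned}$$

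The value $\Phi(0)=4F_1$ cancels the cutoff. For a large upper limit $B$, and with $U=\frac23\ln^2B+\frac{10}9\ln B$, the remaining integrals are

$$\begin{aligned}
\int_0^B\eta(\beta)\frac{d\beta}\beta&=U+\tfrac29\pi^2+\tfrac{19}{27}, &\int_2^B\eta(\beta-1)\frac{d\beta}\beta&=U-\tfrac19\pi^2-\tfrac89\ln2+\tfrac7{27},\\
\Big(\int_0^1-\int_1^2\Big)e(\beta)\frac{d\beta}\beta&=\tfrac43(\ln2-1), &\int_0^1e_0(\beta)\frac{d\beta}\beta&=\tfrac19(\pi^2+32\ln2+1).
\end{aligned}$$

The limit in Eq. (10) is therefore $\pi^2/36-\frac{11}9\ln2-\frac5{18}$. Expanding $\ell$ in powers of $u$ gives $\pi^2/36-\frac89\ln2-\frac19$ for the second term. Altogether,

$$J_A=\tfrac1{18}\pi^2-\tfrac79\ln2+\tfrac5{18}=0.286975 .\tag{11}$$

For $J_B$ we put $p=P/2$ and $\kappa^2=1-p^2+i\Omega/2$ with ${\rm Im}\,\kappa>0$, where $\Omega$ is the pair frequency. With $x=\kappa+p$ and $y=\kappa-p$, the particle-particle bubble (cf. Ref. [11]) and the averaged propagator are

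$$b=\frac{i\pi\kappa}2+\frac{h(y)-h(x)}{4p},\qquad \bar G=\frac{M}{8p},\qquad M=L(y)-L(x).$$

We close the frequency contour around the negative energy axis. Singularities occur there only for real $\kappa$ with $p^2+\kappa^2<1$, so

$$J_B=-\frac1\pi\iint_{p,\kappa>0,\;p^2+\kappa^2<1}\kappa\,{\rm Im}[bM^2]\,dp\,d\kappa .$$

Write $\ell_x=\ell(x)$ and $\ell_y=\ell(y)$. In the region $x<1$, $M$ is real and ${\rm Im}\,b=-\pi\kappa/2$. This region contributes

$$\frac1{16}\int_0^1dx\int_{-x}^xdy\,(x+y)^2(\ell_x-\ell_y)^2=\frac{\pi^2}{36}-\frac1{12}.\tag{12}$$

In the region $x>1$ we use $t=(1+p^2-\kappa^2)/2p$, for which $p<t<1$ and $\ell(t)=\ell_x-\ell_y$. Then

$$M=-\ell(t)-i\pi,\qquad b=-1+\tfrac12(t-p)M+\tfrac12\kappa(\ell_x+\ell_y).$$

The contribution of this region is

$$\int_0^1\!dt\int_0^t\!p\,dp\,\Big\{2\ell(t)-\frac{t-p}2\big[\pi^2-3\ell(t)^2\big]\Big\}-S=\frac5{12}+\frac43\ln2-\frac{\pi^2}{48}-S,\tag{13}$$

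where

$$S=\frac18\iint_{x>1,\;x^2+y^2<2}(x^2+y^2)(\ell_x^2-\ell_y^2)\,dx\,dy .$$

We integrate the $\ell_x^2$ term over $y$ and the $\ell_y^2$ term over $x$. The straight edge $x=1$ gives $\frac14\int_0^1(\frac13+y^2)\ell^2dy=\pi^2/18+1/3$. On the arc we have $p=\sin\theta$, $\kappa=\cos\theta$ and $\ell_{x,y}=[\ell(\kappa)\pm\ell(p)]/2$. The arc therefore gives

$$\frac18\int_0^{\pi/2}\!d\theta\,\Big\{\Big(1+\frac{\cos4\theta}3\Big)\ell(\kappa)\ell(p)-\frac{\sin2\theta}3\big[\ell(\kappa)^2+\ell(p)^2\big]\Big\}=\frac{\mathcal K}2-\frac59\ln2-\frac19 .$$

Here one integration by parts was used to find $\int\cos4\theta\,\ell(\kappa)\ell(p)\,d\theta=\frac83(\ln2-1)$, and $\mathcal K=\frac14\int\ell(\kappa)\ell(p)\,d\theta$. Substituting $\cos\theta=1/\cosh\tau$ and expanding in $e^{-\tau}$ yields

$$\mathcal K=\int_0^\infty\frac{\tau\ln\coth(\tau/2)}{\cosh\tau}\,d\tau=\sum_{n\ge1}\frac{(-1)^{n-1}}{n^2}\sum_{j=0}^{n-1}\frac{(-1)^j}{2j+1}.$$

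The inner sum equals $\pi/4+(-1)^{n-1}\int_0^1x^{2n}dx/(1+x^2)$, which gives Eq. (4). Adding Eqs. (12) and (13), we arrive at

$$J_B=\tfrac19+\tfrac{17}9\ln2-\tfrac7{144}\pi^2-\tfrac12\mathcal K=0.486021 .\tag{14}$$

Equations (8), (9), (11) and (14) establish Eq. (3).

There is an independent check on the most laborious part of this calculation. For two states our irreducible third-order vertex is

$$2(F_2+J_B+J_C)=2.231989,$$

and the Monte Carlo value in Eq. (32) of Ref. [6] is $2.231993(16)$. The final coefficient of Ref. [6] nevertheless differs from ours. The difference lies in the reducible terms, whose treatment was corrected in Ref. [7]. With that work we have compared only the sign of the effect, which agrees.

For equal scattering lengths we can go one step further. At fourth order the ultraviolet logarithms are removed by a single counterterm, the three-body interaction $D\sum_{i<j<k}n_in_jn_k$. Its known running [12], in ordinary units, is

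$$D(k_F)=D(1/|a|)+64\pi(4\pi-3\sqrt3)\,\frac{\hbar^2a^4}{m}\ln(k_F|a|).$$

Because $T_c$ cannot depend on the renormalization scale, this fixes the logarithm in $\Gamma$. Closing one line of the three-body vertex adds $(N-2)Dn$ to $\Gamma$, and thus adds $(N-2)\frac\pi3(4\pi-3\sqrt3)\lambda^4\ln|\lambda|$ to $\lambda_{\rm eff}$. Inverting Eq. (2), we find

$$\ln\frac{T_c}{T_0}=(N-3)F_1+C_N\lambda-(N-2)\frac\pi3(4\pi-3\sqrt3)\,\lambda^2\ln|\lambda|+O(\lambda^2),\tag{15}$$

$$C_N=(N-3)^2F_1^2-A_0-(N-2)(2A_1+A_2+2A_3)-(N-2)(N-3)F_2 .$$

The first term reproduces Refs. [2,3]. For two and three states,

$$\begin{aligned}
C_2&=\mathcal K-\tfrac78\zeta(3)+\tfrac5{36}\pi^2+\tfrac49\ln^22-\tfrac{44}{15}\ln2+\tfrac{79}{180}=-0.15264,\\
C_3&=-\tfrac74\zeta(3)-\tfrac5{18}\pi^2+\tfrac{256}{45}\ln2+\tfrac{19}{90}=-0.69081 .
\end{aligned}\tag{16}$$

In general $C_N\simeq-0.6908-0.5564(N-3)-0.0182(N-3)^2$. This is negative for every $N\ge2$, so the correction always raises $T_c$.

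Finally, we return to ⁶Li. Reference [1] took $a=-4.6\times10^3$ Bohr radii and a total density of $10^{12}\,{\rm cm}^{-3}$, so that $k_F|a|=0.75$ and $T_0=29$ nK. For these parameters the GMB value is $13.3$ nK, and Eq. (15) raises it to $14.3$ nK. The scattering length was later measured to be $-2160$ Bohr radii [13], which moves the same coupling to about ten times that density.

An exponentially small difference between the densities of the paired states changes only the Cooper logarithm in Eq. (5). The instability line at nonzero polarization therefore keeps its mean-field shape when temperature and polarization are both rescaled by $T_c/T_0$, up to relative corrections of order $\lambda^2$.

We have not computed the $O(\lambda^2)$ constant in Eq. (15), and for $N\geq3$ it depends on the three-body parameter $D(1/|a|)$. This matters in practice, because for three states the logarithmic term already exceeds the linear one at $k_F|a|\approx0.04$. We have also neglected inelastic collisions, which are important in three-state mixtures, and the effective range $r_e$, whose leading effect is to add $-\pi k_Fr_e/4$ to $\ln T_c$.

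In summary, we have obtained the first correction to the GMB transition temperature in closed form, for any number of equally populated states and arbitrary ratios of their scattering lengths. For two states it is small, because the vertex and self-energy contributions nearly cancel. A third state with the same interactions removes the GMB suppression, makes the correction more than four times larger, and introduces a three-body logarithm that raises $T_c$ further at weak coupling.

---

[1] H. T. C. Stoof, M. Houbiers, C. A. Sackett, and R. G. Hulet, Phys. Rev. Lett. **76**, 10 (1996).

[2] L. P. Gor'kov and T. K. Melik-Barkhudarov, Sov. Phys. JETP **13**, 1018 (1961).

[3] H. Heiselberg, C. J. Pethick, H. Smith, and L. Viverit, Phys. Rev. Lett. **85**, 2418 (2000).

[4] J.-P. Martikainen, J. J. Kinnunen, P. Törmä, and C. J. Pethick, Phys. Rev. Lett. **103**, 260403 (2009).

[5] L. Pisani, A. Perali, P. Pieri, and G. C. Strinati, Phys. Rev. B **97**, 014528 (2018).

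[6] S. R. Beane, Z. Capatti, and R. C. Farrell, arXiv:2407.20168.

[7] S. R. Beane, R. C. Farrell, and C. P. Shotwell, arXiv:2610.20434.

[8] D. V. Efremov, M. S. Mar'enko, M. A. Baranov, and M. Yu. Kagan, arXiv:cond-mat/0007334, where higher orders are evaluated numerically for p-wave pairing in the repulsive gas.

[9] P.-L. Taillat and H. Kurkjian, arXiv:2607.07041.

[10] V. M. Galitskii, Sov. Phys. JETP **7**, 104 (1958); V. A. Belyakov, Sov. Phys. JETP **13**, 850 (1961). See also Eq. (33) of Ref. [6].

[11] N. Kaiser, Nucl. Phys. A **860**, 41 (2011).

[12] E. Braaten and A. Nieto, Phys. Rev. B **55**, 8090 (1997); H.-W. Hammer and R. J. Furnstahl, Nucl. Phys. A **678**, 277 (2000). In our normalization this running reproduces the known term $(N-1)(N-2)\frac{16}{27\pi^3}(4\pi-3\sqrt3)(k_Fa)^4\ln(k_F|a|)\,\epsilon_F$ in the energy per particle.

[13] E. R. I. Abraham *et al.*, Phys. Rev. A **55**, R3299 (1997).
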